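# Optimal spectral shrinkage in high-dimensional regression and classification: closed forms and exact minimax risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lolas (2020) computed the limiting risk of spectral shrinkage in linear regression and linear discriminant analysis for an isotropic random signal. We find the optimal shrinker and its risk in closed form in both problems, for a general population spectrum, a general signal and every aspect ratio. For Gaussian data we then prove that no procedure, spectral or not, does better when the eigenvectors of the covariance are unknown. This gives the exact asymptotic minimax risk of both problems. We also show that the optimal discriminant shrinker can be negative, contrary to an expectation stated by Lolas.

## 1. Introduction

### 1.1 Models

Throughout, $p/n\to\gamma\in(0,\infty)$, and $\gamma=1$ is allowed. The covariance $\Sigma$ has eigenpairs $(t_j,u_j)$, with all $t_j$ in a fixed interval $J=[t_-,t_+]\subset(0,\infty)$. The signal $\theta\in\mathbb R^p$ satisfies
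$$H_p=\frac1p\sum_j\delta_{t_j}\Rightarrow H,\qquad G_p=\sum_j(u_j^\top\theta)^2\delta_{t_j}\Rightarrow G\neq0 .$$
It may be deterministic, or random and independent of all noise, with the convergence almost sure. The random-effects model of Lolas [Lo] is the case $G=\alpha^2H$. We write $\|a\|_A^2=a^\top Aa$.

**Regression.** We observe $x_i=\Sigma^{1/2}z_i$ and $y_i=\theta^\top x_i+\varepsilon_i$ for $i\le n$. The entries of the $z_i$ come from one i.i.d. array with mean 0, variance 1 and finite eighth moment. The $\varepsilon_i$ are i.i.d. and independent of the design, with mean 0, variance 1 and a finite moment of order greater than 4. Put $X=(x_1,\dots,x_n)$ and $S=XX^\top/n$. A filter $g$ gives the estimator $\hat\theta_g=g(S)Xy/n$, with prediction risk $1+\|\hat\theta_g-\theta\|_\Sigma^2$.

**Classification.** The labels $y=\pm1$ are equally likely and $x\mid y\sim N(y\theta,\Sigma)$. Put $v=n^{-1}\sum y_ix_i$ and $S=n^{-1}\sum(y_ix_i-v)(y_ix_i-v)^\top$. A shrinker $h$ gives the rule $\operatorname{sign}(x^\top h(S)v)$.

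### 1.2 Previous results

Dobriban and Wager [DW] analysed ridge regularization in both models for $G=\alpha^2H$. Lolas [Lo, Theorems 1 and 2] extended their formulas to continuous shrinkers for $\gamma\ne1$. He deduced that ridge is the best regression filter in that setting. He left the best discriminant shrinker as a numerical program over $h\ge0$.

For regression with general signals, risk formulas are now known [GR, A1, A2], and [A1] characterizes when ridge is the best filter. Lecoiu, Mukherjee and Sur [LMS] found the best filter for spiked covariances. For general covariances, the best filter can be approached by self-distillation [LMS] or by Krylov methods [A3]. According to [A3], closed forms were known only for isotropic signals and for spiked covariances. These optimality results are all within the spectral class.

For classification, the closest result we know is that of Robinson and Latimer [RL]. For $\gamma<1$ they solved the analogous variational problem for Hotelling's test, which is formally the limit $\alpha\to0$ of Lolas's program.

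Exact optimality among all procedures is known when the covariance need not be learned. Examples are $\Sigma=I$ [D, LM], and regression with an isotropic Gaussian prior, where ridge is the posterior mean.

### 1.3 Notation

We use the following facts [S, SC, YBK].

- The spectral distribution of $S$ converges a.s. to a law $F$. For any fixed $M>t_+(1+\sqrt\gamma)^2$, a.s. $\|S\|\le M$ eventually.
- Let $\nu=(1-\gamma)\delta_0+\gamma F$, a probability measure. For $z\in\mathbb C^+$, its Stieltjes transform $m(z)=\int(\lambda-z)^{-1}d\nu$ is the unique solution in $\mathbb C^+$ of
$$z=-\frac1m+\gamma\int\frac{t\,dH(t)}{1+tm}.\tag{1}$$
- The function $m$ extends continuously to $(0,\infty)$, where $\nu$ has density $\operatorname{Im}m/\pi$. It is real-analytic on the *bulk* $B=\{\lambda>0:\operatorname{Im}m(\lambda)>0\}$.

For a finite signed measure $K$ on $J$ and $\lambda\in B$, define
$$[K](\lambda)=\gamma\int\frac{t\,dK(t)}{\lambda|1+tm(\lambda)|^2},\qquad \psi_j=[t^{-j}G]\quad(j=0,1,2).$$
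Taking real and imaginary parts in (1) gives $[H]=1$ and
$$\xi:=[tH]=\frac1{\lambda|m|^2},\qquad \chi:=[t^{-1}H]=\frac{\gamma-1-2\lambda\operatorname{Re}m}{\lambda}.$$
These are the Ledoit–Péché shrinkers for $\Sigma$ and $\Sigma^{-1}$ [LP]. Finally, put
$$T\varphi(\lambda)=\int\frac{\varphi(\lambda')-\varphi(\lambda)}{\lambda'-\lambda}\,d\nu(\lambda'),\qquad D\varphi(\lambda)=\int\varphi\,d\nu+\lambda\,T\varphi(\lambda),$$
with $D\varphi(0)=\int\varphi\,d\nu$.

### 1.4 New results

**Theorem 1 (regression).** For continuous $g$, the risk of $\hat\theta_g$ converges a.s. to a limit $R(g)$. Let $\varphi_R=\gamma/(\gamma+\lambda\psi_0)$ on $B$, and $\varphi_R(0)=1$. Then
$$\inf_gR(g)=R^*:=\Big(\int\varphi_R\,d\nu\Big)^{-1}.$$
Every minimizing sequence converges in $L^2(\lambda\,dF)$ to $g^*=-R^*\,T\varphi_R$.

**Theorem 2 (classification).** For continuous $h$ that is not zero $F$-a.e., the error converges a.s. to $\Phi(-N(h)/\sqrt{Q(h)})$, where $N$ and $Q$ are the linear and quadratic functionals of Section 3. With $\Delta=\int t^{-1}dG$,
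$$\sup_h\frac{N(h)^2}{Q(h)}=\Theta^*:=\Delta-\int_B\lambda\Big(\psi_2-\frac{\psi_1^2}{\psi_0+\gamma\xi}\Big)dF .$$
Let $\varphi_C=\psi_1/(\psi_0+\gamma\xi)$ on $B$, and $\varphi_C(0)=0$. Every maximizing sequence, scaled so that $N=\Theta^*$, converges in $L^2(F)$ to $h^*=D\varphi_C$. In Lolas's model $G=\alpha^2H$,
$$\Theta^*=\alpha^4\int_B\frac{\lambda\chi^2}{\alpha^2+\gamma\xi}\,dF,\qquad h^*=D\Big(\frac{\alpha^2\chi}{\alpha^2+\gamma\xi}\Big).$$

Our main result removes the restriction to spectral methods. A *procedure* is any measurable, possibly randomized, map from the training sample and a test covariate to a prediction. It need not be linear in the test covariate. Let $L^*=R^*$ for regression with squared loss, and $L^*=\Phi(-\sqrt{\Theta^*})$ for classification with 0–1 loss.

**Theorem 3 (optimality among all procedures).** Suppose the design and the noise are Gaussian.

(a) Let $\theta$ be random, with $\mathbb E\,\theta\theta^\top\preceq (C/p)I$ and $G_p\Rightarrow G$ in probability. Replace $(\Sigma,\theta)$ by $(O\Sigma O^\top,O\theta)$, where $O$ is an unobserved Haar orthogonal matrix. Then every sequence of procedures has $\liminf\mathbb E\,\mathrm{loss}\ge L^*$.

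(b) For arbitrary $H$ and $G\ne0$ on $J$, let $\mathcal P_p(\epsilon)$ be the set of pairs $(\Sigma,\theta)$ with spectrum in $J$ and $d(H_p,H)+d(G_p,G)\le\epsilon$. Here $d$ is the bounded-Lipschitz distance. Then
$$\lim_{\epsilon\downarrow0}\ \liminf_{p\to\infty}\ \inf_{\text{procedures}}\ \sup_{\mathcal P_p(\epsilon)}\mathbb E\,\mathrm{loss}=L^*,$$
and the same holds with $\limsup$. In each model the value is attained by one explicit procedure that uses neither $H$ nor $G$.

Part (a) covers Lolas's model. It implies that no rotation-invariant procedure beats $L^*$ at the original $\Sigma$, even if it is given the eigenvalues of $\Sigma$.

Lolas remarks that the constraint $h\ge0$ in his program "should be redundant". It is not.

**Proposition 4.** Fix $\gamma<1$ and $\alpha>0$. Let $H=(\delta_1+\delta_L)/2$ and $G=\alpha^2H$. For all large $L$, the shrinker $h^*$ is negative on a set of positive $F$-measure, and $\sup_{h\ge0}N(h)^2/Q(h)<\Theta^*$.

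To our knowledge, the closed forms, Theorem 3 and Proposition 4 are new. We do not claim novelty for the existence of the limiting risks, for the deterministic equivalents of Section 2, or for the use of Krylov spaces in the upper bound. The main new tool is the reflection argument of Section 4.

## 2. Resolvent identities

Put $r_z(\lambda)=(\lambda-z)^{-1}$, $\ell(z)=-zm(z)$ and $\Gamma_z(t)=(t\ell(z)-z)^{-1}$. The map $z\mapsto\Gamma_z(t)$ preserves $\mathbb C^+$, is analytic and positive on $(-\infty,0)$, and is asymptotic to $-1/z$. It is therefore the Stieltjes transform of a probability measure $F_t$ on $[0,\infty)$. Expanding at infinity shows that $F_t$ has mean $t$.

Let $F_K=\int F_t\,dK(t)$. Equation (1) says that $F_H=F$. At any $\lambda>0$ with $1+tm(\lambda)\ne0$, the function $\Gamma_z(t)$ extends continuously, with imaginary part $t\operatorname{Im}m/(\lambda|1+tm|^2)$. Stieltjes inversion gives two facts:
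$$dF_K=[K]\,dF\ \text{ on }B;\qquad\text{on }(0,\infty)\setminus B,\ F_t\text{ is carried by }\{m=-1/t\}.\tag{2}$$

Direct calculation gives $Tr_z=-m(z)r_z$ and $Dr_z=\ell(z)r_z$. Both operators are bounded from $C^1[0,M]$ to $C[0,M]$. By expansion at $z=-\infty$, every polynomial is a $C^1$-limit of linear combinations of the $r_z$ with $z<0$. So the bilinear identities below need only be checked on these $r_z$.

On polynomials, $T$ lowers the degree by one and keeps the leading coefficient. Hence $T$ is onto, its kernel consists of the constants, and $D$ is a bijection with $D1=1$.

Write $\mu_{a,b}=\sum_j(u_j^\top a)(u_j^\top b)\delta_{t_j}$, $\tau=p^{-1}\operatorname{tr}$ and $R_i=(S-z_i)^{-1}$.

**Lemma 5.** Let $S=XX^\top/n$. Let $a,b$ be bounded vectors independent of $X$, such that $\mu_{a,a}$ and $\mu_{b,b}$ converge and $\mu_{a,b}\Rightarrow K$. Let $A=q(\Sigma)$ with $q$ continuous.

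(i) For continuous $f$, a.s. $a^\top f(S)b\to\int f\,dF_K$ and $\tau(Af(S))\to\int f\,dF_{qH}$. The same holds when $f$ is multiplied by the indicator of an interval with endpoints in $B$.

(ii) For polynomials $\varphi_1,\varphi_2$, a.s.
$$a^\top (D\varphi_1)(S)\,\Sigma\,(D\varphi_2)(S)\,b\to\int\lambda\varphi_1\varphi_2\,dF_K .$$

(iii) For $z_1,z_2\notin[0,\infty)$,
$$\mathbb E\,\tau(AR_1AR_2)\to\int q^2\Gamma_{z_1}\Gamma_{z_2}\,dH+\kappa\int tq\,\Gamma_{z_1}\Gamma_{z_2}\,dH,\qquad\kappa=\gamma\int\lambda r_{z_1}r_{z_2}\,dF_{qH}.$$

*Proof.* First take all spectral parameters negative. Let $x$ be a column of $X$, let $R'$ be the resolvent without that column, and put $k=1+x^\top R'x/n\ge1$. Then
$$Rx=\frac{R'x}k,\qquad R=R'-\frac{R'xx^\top R'}{nk},\qquad \frac{\|R'x\|^2}{nk}\le\frac1{|z|}.$$
Removing $x$ thus changes $a^\top Rb$ and $a^\top R_1AR_2b$ by at most three terms of size $|w^\top x||w'^\top x|/n$, with $w,w'$ bounded and independent of $x$. It changes the corresponding normalized traces by $O(1/n)$. By Burkholder's inequality, all these quantities have fourth central moment $O(n^{-2})$. It is therefore enough to find their expectations.

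The same bounds and the variance bound for quadratic forms give $\operatorname{Var}k\to0$. Averaging $x^\top Rx/n=1-1/k$ over the columns gives
$$\mathbb E[1/k]=1-n^{-1}\mathbb E\operatorname{tr}SR\to\ell(z).$$
Hence $1/k\to\ell(z)$ in $L^2$.

By exchangeability and Cauchy–Schwarz, uniformly over bounded $a,b$,
$$\mathbb E\,a^\top SRb=\mathbb E\,\frac{(a^\top x)(x^\top R'b)}{k}=\ell(z)\,a^\top\Sigma\,(\mathbb ER)\,b+o(1).$$
Since $SR=I+zR$, we get $\mathbb ER=\Gamma_z(\Sigma)+o(1)$ in operator norm. Part (i) follows from convergence of Stieltjes transforms, polarization and the bound $\|S\|\le M$. Indicators are allowed because the limits have no atoms in $B$.

In the same way,
$$\mathbb E\,a^\top R_1SR_2b=\mathbb E\,\frac{(a^\top R_1'x)(x^\top R_2'b)}{k_1k_2}=\ell(z_1)\ell(z_2)\,\mathbb E\,a^\top R_1\Sigma R_2b+o(1).$$
By (i), the left side tends to $\int\lambda r_{z_1}r_{z_2}dF_K$. Since $Dr_z=\ell(z)r_z$, this proves (ii).

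For (iii), we have
$$\mathbb E\,a^\top SR_1AR_2b=\mathbb E\,(a^\top x)\Big[\frac{x^\top R_1'AR_2'b}{k_1}-\frac{x^\top R_1'AR_2'x}{nk_1k_2}\,x^\top R_2'b\Big].$$
The second fraction equals $x^\top R_1AR_2x/n$. Its variance tends to zero, and its mean $n^{-1}\mathbb E\operatorname{tr}(SR_1AR_2)$ tends to $\kappa$. So $W=\mathbb E R_1AR_2$ satisfies
$$(\ell(z_1)\Sigma-z_1)W=(A+\kappa\Sigma)\Gamma_{z_2}(\Sigma)+o(1).$$
This gives (iii) for negative $z_1,z_2$, and Vitali's theorem gives the general case. ∎

Changing the number of columns by one does not affect the lemma, so it also applies to $S$ in the classification model.

**Lemma 6.** For polynomials $\varphi$,
$$\gamma\int\lambda(T\varphi)^2dF_{tH}=\int\varphi^2d\nu-\Big(\int\varphi\,d\nu\Big)^2,\qquad t_-\int(D\varphi)^2dF\le\int\lambda\varphi^2dF.\tag{3}$$
Hence $T:L^2(\nu)\to L^2(\lambda\,dF)$ and $D:L^2(\lambda\,dF)\to L^2(F)$ extend continuously. If $\varphi$ is bounded and is $C^1$ on $B$, the extensions agree a.e. with the formulas of Section 1.3.

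The first identity is the classical isometry between orthogonal polynomials and their associated polynomials.

*Proof.* By (1), $\gamma\int\lambda r_z\,dF_{tH}=\gamma\int t\,dH-z-1/m(z)$. Take the divided difference at $z_1,z_2$ and multiply by $m(z_1)m(z_2)$. The result is
$$\gamma\int\lambda\,Tr_{z_1}Tr_{z_2}\,dF_{tH}=\int r_{z_1}r_{z_2}\,d\nu-m(z_1)m(z_2),$$
which proves the identity. The inequality follows from Lemma 5(i),(ii) with $a=b$ and $\mu_{a,a}=H_p$. Since $F_{tH}\ge t_-F$, both operators are bounded.

For the last claim, fix a compact interval $I\subset B$. Choose polynomials $\varphi_k\to\varphi$ both in $L^2(\nu)$ and in $C^1(I)$. Then $\int\varphi_k\,d\nu\to\int\varphi\,d\nu$, and $T\varphi_k\to T\varphi$ pointwise in the interior of $I$. ∎

## 3. The closed forms

**Proof of Theorem 1.** Put $h=1-\lambda g$, so that $\hat\theta_g-\theta=-h(S)\theta+g(S)X\varepsilon/n$. Apply the usual moment bounds for linear and quadratic forms in $\varepsilon$, and Borel–Cantelli, as in [Lo, proof of Theorem 1]. Almost surely, the risk is
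$$1+\theta^\top h(S)\Sigma h(S)\theta+n^{-1}\operatorname{tr}\big(\Sigma Sg(S)^2\big)+o(1).$$

For a polynomial $g$, let $\varphi$ be the unique polynomial with $T\varphi=-g$ and $\int\varphi\,d\nu=1$. Then $h=D\varphi$. Lemma 5 and (3) show that the risk converges to
$$R(g)=\int\varphi^2d\mu,\qquad \mu=\nu+\lambda F_G .$$
Uniform approximation on $[0,M]$ gives a limit for every continuous $g$. It also lets us restrict the minimization to polynomials.

Extend $\varphi_R$ by zero off $B\cup\{0\}$. By (2), $\varphi_R=d\nu/d\mu$. Hence $\int\varphi\varphi_R\,d\mu=1$ and $\int\varphi_R^2\,d\mu=1/R^*$, so
$$R(g)=R^*+\int(\varphi-R^*\varphi_R)^2d\mu .$$
Polynomials are dense in $L^2(\mu)$, so the infimum is $R^*$. Along a minimizing sequence, $\varphi\to R^*\varphi_R$ in $L^2(\nu)$. Lemma 6 then gives $g\to g^*$. ∎

**Proof of Theorem 2.** Put $\beta=\Sigma^{-1}\theta$. Given $\theta$, the vector $v\sim N(\theta,\Sigma/n)$ is independent of $S$. Almost surely,
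$$\mu_{\beta,\beta}\Rightarrow t^{-2}G,\qquad\mu_{\beta,v}\Rightarrow t^{-1}G,\qquad\mu_{v,v}\Rightarrow G+\gamma tH.\tag{4}$$
The error of the rule is $\Phi(-\beta^\top\Sigma h(S)v/\|h(S)v\|_\Sigma)$. Let $h=D\varphi$ with $\varphi$ a polynomial. Lemma 5(ii) and $D1=1$ give
$$\beta^\top\Sigma h(S)v\to N(h)=\int\lambda\varphi\,dF_{t^{-1}G},\qquad\|h(S)v\|_\Sigma^2\to Q(h)=\int\varphi^2d\mu,$$
where now $\mu=\lambda F_{G+\gamma tH}$. Both limits extend to continuous $h$ by uniform approximation. By Lemma 5(i), $N(h)=\int h\,dF_G$ and $Q(h)\ge\gamma t_-^2\int h^2dF$.

Let $\tilde\varphi=dF_{t^{-1}G}/dF_{G+\gamma tH}$. It is bounded by $1/t_-$ and equals $\varphi_C$ on $B$. Since $N(h)=\int\varphi\tilde\varphi\,d\mu$, Cauchy–Schwarz and density of polynomials give $\sup N^2/Q=\int\tilde\varphi^2d\mu$.

On $(0,\infty)\setminus B$ the measure $F_{tH}$ vanishes, and (2) gives $F_{t^{-j}G}=(-m)^jF_G$. On that set, therefore, $\tilde\varphi^2d\mu=\lambda\,dF_{t^{-2}G}$. The total mass of $\lambda F_{t^{-2}G}$ is $\Delta$, because $F_t$ has mean $t$. Hence $\int\tilde\varphi^2d\mu=\Theta^*$. When $G=\alpha^2H$ there is no contribution from outside $B$, which gives the stated special case.

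Finally, if $N(h)=\Theta^*$ then $\int(\varphi-\tilde\varphi)^2d\mu=Q(h)-\Theta^*$. So along a maximizing sequence $\varphi\to\tilde\varphi$ in $L^2(\mu)$, and hence in $L^2(\lambda\,dF)$. Lemma 6 gives $h\to h^*$. ∎

**Proof of Proposition 4.** We may take $\Sigma$ to have only the eigenvalues $1$ and $L\ge1$. Write $S=\Sigma^{1/2}W\Sigma^{1/2}$. The extreme eigenvalues of the Wishart matrix $W$ tend to $(1\pm\sqrt\gamma)^2$. For $h(\lambda)=1/\lambda$ on the spectrum,
$$N=\alpha^2\lim\tau(\Sigma^{-1}W^{-1})\ge\frac{\alpha^2}8,\qquad Q=\lim\|W^{-1}\Sigma^{-1/2}v\|^2\le\frac{\alpha^2+\gamma}{(1-\sqrt\gamma)^4}.$$
So $\Theta^*\ge c(\alpha,\gamma)>0$ uniformly in $L$.

Compute $\lim v^\top(D\varphi)(S)\Sigma v$ by each of Lemma 5(i) and (ii), and let $\varphi\to\tilde\varphi$. This gives
$$\int h^*\,dF_{(\alpha^2t+\gamma t^2)H}=\int\tilde\varphi\,d\mu=\alpha^2 .$$
On $B$ we have $\lambda\le4L$ and $\lambda|m|^2=1/\xi\le1$. Hence $\lambda|1+Lm|^2\le9L^2$, and so $[t^2H]\ge\gamma L/18$. If $h^*\ge0$ a.e., then
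$$\alpha^2\ge\frac{\gamma^2L}{18}\int h^*dF=\frac{\gamma^2L\,\Theta^*}{18\alpha^2},$$
which fails for large $L$. By Theorem 2, no sequence of nonnegative shrinkers can then be maximizing. ∎

## 4. The reflection lemma

In this section we show that, inside a narrow spectral window of $S$, the unobserved component of the signal has a nearly uniform direction. The idea is to randomize that direction by one reflection per window, and to show that this costs little likelihood.

**Setting.** Let $X$ have $n$ i.i.d. $N(0,\Sigma)$ columns and put $S=XX^\top/n$. Let $\zeta=(\zeta_1,\zeta_2)$ be a pair of random vectors independent of $X$. Assume that:

- $\mathbb E\,\zeta_i\zeta_i^\top\preceq(C/p)I$;
- $\mu_{\zeta_i,\zeta_j}\Rightarrow K_{ij}$ in probability;
- the $2\times2$ matrix $([K_{ij}](\lambda))$ is positive definite for each $\lambda\in B$.

Now rotate $(\Sigma,X,\zeta)$ by a common independent Haar matrix, keeping the notation. Rotation-invariant quantities keep their laws. By passing to subsequences, Lemma 5 applies to them with convergence in probability.

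Let $B_0\subset B$ be a finite union of compact intervals. For small $\eta$, partition it into intervals $I$ with lengths in $[\eta/2,\eta]$, and pick $\lambda_I\in I$. Let $\Pi_I=1_I(S)$ and $\Pi_0=1_{\mathbb R\setminus B_0}(S)$. Given numbers $s_I\in[0,\sqrt M]$, define
$$v_I=\Pi_I(s_I\zeta_1+\zeta_2),\qquad\Pi_I\zeta_1=c_Iv_I+\sigma_Ie_I,\qquad\rho=\sum_I\sigma_Ie_I .$$
Here $\sigma_I\ge0$, and $e_I$ is a unit vector in $V_I=\operatorname{range}\Pi_I\cap v_I^\perp$.

Let $\mathcal H$ be the $\sigma$-field generated by $X$, $\Pi_0\zeta_1$, $\Pi_0\zeta_2$ and all the triples $(v_I,c_I,\sigma_I)$. Then $\zeta_1-\rho$ is $\mathcal H$-measurable. Given $\mathcal H$, the pair $\zeta$ is determined by $e=(e_I)$.

Below, constants may depend on $B_0$ but not on $\eta$ or $p$. Put $\omega(\eta)=\sqrt{\eta\log(1/\eta)}$.

**Lemma 7.** There are events $\mathcal E$, determined by $S$ and the $(v_I,c_I,\sigma_I)$, with $\mathbb P(\mathcal E)\to1$, on which $\|S\|\le M$ and $\|\rho\|\le C$, and such that
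$$\limsup_{p\to\infty}\ \mathbb E\Big[1_{\mathcal E}\big\|\mathbb E(\rho\rho^\top\mid\mathcal H)\big\|_{\rm op}\Big]\le C\omega(\eta).$$

*Proof.* **Step 1: the event.** By Lemma 5(i), $p^{-1}\operatorname{rank}\Pi_I\to F(I)\asymp\eta$. The Gram matrix of $\Pi_I\zeta_1,\Pi_I\zeta_2$ tends to $(\int_I[K_{ij}]\,dF)$. Both eigenvalues of this limit are of order $\eta$, by continuity and compactness of $B_0$.

Let $\mathcal E$ be the event that $\|S\|\le M$ and, for all $I$,
$$v_I\ne0,\qquad\dim V_I\ge c\eta p,\qquad|c_I|\le C,\qquad c\eta\le\sigma_I^2\le C\eta .$$
For suitable constants its probability tends to one. There are $O(1/\eta)$ intervals, so $\|\rho\|\le C$ on $\mathcal E$.

**Step 2: $\Sigma^{-1}$ is nearly scalar on each window.** Put $q(t)=1/t-\chi(\lambda_I)$, $A=q(\Sigma)$ and $A_I=\Pi_IA\Pi_I$. We claim that
$$\limsup_p\mathbb E\,\tau(A_I^2)\le C\eta^2\log(1/\eta).\tag{5}$$
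Let $z=\lambda_I+i\eta$ and $R=(S-z)^{-1}$. Since $\Pi_I\preceq2\eta\operatorname{Im}R$,
$$\tau(A_I^2)\le4\eta^2\,\tau(A\operatorname{Im}R\,A\operatorname{Im}R).$$
Expand the right side and apply Lemma 5(iii) with $z_1,z_2\in\{z,\bar z\}$. The functions $\Gamma_z$ are uniformly bounded, because $\operatorname{Im}m\ge c$ near $B_0$. The measure $F_{qH}$ has bounded total variation. Near $B_0$ its density with respect to $F$ is $\chi(\lambda)-\chi(\lambda_I)=O(|\lambda-\lambda_I|)$, and $F$ has bounded density there. Therefore
$$|\kappa|\le C+C\int_0^M\frac{|\lambda-\lambda_I|}{(\lambda-\lambda_I)^2+\eta^2}\,d\lambda\le C\log(1/\eta).$$
This proves (5).

**Step 3: an entropy bound.** With respect to $dX\otimes\operatorname{Law}(\zeta)$, the pair $(X,\zeta)$ has density
$$f(X,\zeta)=\text{const}\cdot\int\exp\Big(-\frac n2\operatorname{tr}\Sigma^{-1}S\Big)\,\mathbb P(d\Sigma\mid\zeta).$$
Averaging over the orthogonal group gives an equivariant version of $\mathbb P(d\Sigma\mid\zeta)$. With this version, $f(UX,U\zeta)=f(X,\zeta)$ for every orthogonal $U$.

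For fixed $X$, the measure $\operatorname{Law}(\zeta)$ is invariant under separate rotations of the spaces $\operatorname{range}\Pi_I$. Under that measure, given the remaining generators of $\mathcal H$, the $e_I$ are therefore independent and uniform on the unit spheres of the $V_I$. Call this product law $\mathcal U$. On $\mathcal E$, the true conditional law of $e$ given $\mathcal H$ has density proportional to $f$ with respect to $\mathcal U$. Let $\mathcal K$ be its Kullback–Leibler divergence from $\mathcal U$.

Draw $e'\sim\mathcal U$, independently of everything else given $\mathcal H$. Put
$$d_I=\frac{e_I-e_I'}{\|e_I-e_I'\|},\qquad U=I_p-2\sum_Id_Id_I^\top .$$
The matrix $U$ is symmetric and orthogonal. It fixes $\operatorname{range}\Pi_0$ and every $v_I$, and it sends $e_I$ to $e_I'$. Thus $U\zeta$ is the pair determined by $e'$. Jensen's inequality and invariance give
$$\mathcal K=\mathbb E\big[\log f(X,\zeta)-\log\mathbb E_{e'}f(X,U\zeta)\,\big|\,\mathcal H\big]\le-\mathbb E\Big[\log\frac{f(UX,\zeta)}{f(X,\zeta)}\,\Big|\,\mathcal H\Big].$$
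By Bayes' formula, the last ratio equals
$$\mathbb E\Big[\exp\Big(-\frac n2\operatorname{tr}\Sigma^{-1}(USU-S)\Big)\,\Big|\,X,\zeta,e'\Big].$$
A second use of Jensen's inequality yields
$$\mathcal K\le\frac n2\,\mathbb E\big[\operatorname{tr}\Sigma^{-1}(USU-S)\,\big|\,\mathcal H\big].\tag{6}$$

**Step 4: the cost of the reflections.** Put $S_I=\Pi_I(S-\lambda_I)$, so that $\|S_I\|\le\eta$. The matrix $USU-S$ is block diagonal, with traceless blocks $US_IU-S_I$. Hence
$$\operatorname{tr}\Sigma^{-1}(USU-S)=4\sum_I\Big[(d_I^\top A_Id_I)(d_I^\top S_Id_I)-d_I^\top A_IS_Id_I\Big]\le8\eta\sum_I\|A_Id_I\|.$$

On $\mathcal E$, the vector $e_I$ is a combination of $\Pi_I\zeta_1$ and $\Pi_I\zeta_2$ with coefficients $O(\eta^{-1/2})$. Before the rotation, $\zeta$ is independent of $A_I$. So $\mathbb E\|A_I\zeta_i\|^2\le C\,\mathbb E\,\tau(A_I^2)$. Averaging over $e_I'$ gives $\mathbb E_{e'}\|A_Ie_I'\|^2\le\operatorname{tr}A_I^2/\dim V_I$. By (5),
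$$\limsup_p\mathbb E\,1_{\mathcal E}\big(\|A_Ie_I\|^2+\|A_Ie_I'\|^2\big)\le C\omega(\eta)^2 .$$
Also $\|A_I\|\le C$, and $\|e_I-e_I'\|\ge1$ with probability tending to one. So $\limsup\mathbb E\,1_{\mathcal E}\|A_Id_I\|\le C\omega(\eta)$. Summing over the $O(1/\eta)$ intervals in (6),
$$\limsup_p\ p^{-1}\,\mathbb E[1_{\mathcal E}\mathcal K]\le C\omega(\eta).\tag{7}$$

**Step 5: conclusion.** Let $a$ be a unit vector. On $\mathcal E$ and under $\mathcal U$, the variable $a^\top\rho$ is centered and sub-Gaussian, with variance proxy
$$\sum_I\frac{\sigma_I^2\|\Pi_Ia\|^2}{\dim V_I}\le \frac{C_1}p.$$
Hence $\mathbb E_{\mathcal U}\exp\big(p(a^\top\rho)^2/(4C_1)\big)\le\sqrt2$. The Donsker–Varadhan inequality gives
$$\mathbb E[(a^\top\rho)^2\mid\mathcal H]\le4C_1(\mathcal K+1)/p$$
for all unit $a$ simultaneously. Now use (7). ∎

We record three consequences. Let $\rho'$ be a conditionally independent copy of $\rho$ given $\mathcal H$. Then
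$$\limsup_p\mathbb E\,1_{\mathcal E}\|\mathbb E(\rho\mid\mathcal H)\|_S^2\le C\omega(\eta),\qquad\limsup_p\mathbb E\,1_{\mathcal E}(\rho^\top S\rho')^2\le C\omega(\eta).\tag{8}$$
By Lemma 5(i), the $c_I$ converge in probability, and so does $\|\rho\|_S^2$. Call its limit $k_\eta$. We have $\|\rho\|_S^2=\sum\lambda_I\sigma_I^2+O(\eta)$ on $\mathcal E$, and $\sigma_I^2$ is the Gram determinant of Step 1 divided by $\|v_I\|^2$. Hence
$$k_\eta=\sum_I\lambda_I\,\frac{\det\big(F_{K_{ij}}(I)\big)}{s_I^2F_{K_{11}}(I)+2s_IF_{K_{12}}(I)+F_{K_{22}}(I)}+O(\eta).\tag{9}$$

## 5. Proof of Theorem 3

### 5.1 Part (a), regression

Relabel so that there are $n$ points and the last is the test point. Then $X$, $S$ and $y$ include it. A prediction $\hat y$ is independent of $\varepsilon_n$. If its risk is finite, then $\mathbb E[(y_n-\hat y)\varepsilon_n]=1$. Conditioning on $(X,y)$ and applying Cauchy–Schwarz,
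$$1\le\mathbb E(y_n-\hat y)^2\cdot\mathbb E\big(\mathbb E[\varepsilon_n\mid X,y]\big)^2 .$$
By exchangeability and the identity $\varepsilon=y-X^\top\theta$, the last factor equals $1-\mathcal M$, where
$$\mathcal M=\mathbb E\,\big\|\theta-\mathbb E[\theta\mid X,y]\big\|_S^2 .$$
It suffices to prove $\liminf\mathcal M\ge1-1/R^*$.

Given $X$, observing $y$ is statistically equivalent to observing $S^{1/2}\theta+\zeta_2$, with $\zeta_2\sim N(0,I_p/n)$ independent. Apply Section 4 with $\zeta_1=\theta$ and $s_I=(\sup I)^{1/2}$. Here $K_{11}=G$, $K_{12}=0$ and $K_{22}=\gamma H$, so the hypotheses hold.

This observation can be simulated from $\mathcal H$. Its $\Pi_0$-component is known. On $\operatorname{range}\Pi_I$, take $s_I^{-1}S^{1/2}v_I$ and add independent Gaussian noise with covariance $n^{-1}(\Pi_I-s_I^{-2}S\Pi_I)$. Therefore
$$\mathcal M\ge\mathbb E\|\theta-\mathbb E(\theta\mid\mathcal H)\|_S^2\ge\mathbb E\,1_{\mathcal E}\big(\|\rho\|_S^2-\|\mathbb E(\rho\mid\mathcal H)\|_S^2\big).$$
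By (8), $\liminf\mathcal M\ge k_\eta-C\omega(\eta)$. By (9), as $\eta\to0$,
$$k_\eta\to\int_{B_0}\frac{\gamma\lambda\psi_0}{\lambda\psi_0+\gamma}\,dF=\int_{B_0}(1-\varphi_R)\,d\nu .$$
As $B_0\uparrow B$, this tends to $1-1/R^*$. ∎

### 5.2 Part (a), classification

An orthogonal transformation of the vectors $y_ix_i$ turns the training sample into $v$ together with $n-1$ independent $N(0,\Sigma)$ vectors. Let $X$ consist of these vectors and the test covariate $x$. In this subsection $S=XX^\top/n$.

Let $\mathbb P_\pm$ and $\mathbb P_0$ be the joint laws of parameters and data when $x$ has mean $\pm\theta$ and $0$, respectively. With $\beta=\Sigma^{-1}\theta$ and $\Delta_p=\theta^\top\beta$,
$$\frac{d\mathbb P_\pm}{d\mathbb P_0}=\exp(\pm\beta^\top x-\Delta_p/2),$$
and $\Delta_p\to\Delta$ in probability.

Under $\mathbb P_0$, apply Section 4 with $\zeta=(\beta,v)$ and $s_I=0$. The limits $K_{ij}$ are those in (4). Positive definiteness holds because $\psi_1^2\le\psi_0\psi_2$ and $\xi,\psi_2>0$. The data are $\mathcal H$-measurable, so every classifier has
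$$\text{error}\ge\tfrac12\mathbb E_0\min(L_+,L_-),\qquad L_\pm=\mathbb E_0\big[e^{\pm\beta^\top x-\Delta_p/2}\mid\mathcal H\big].\tag{10}$$

The vector $b=\beta-\rho$ is $\mathcal H$-measurable. By Lemma 5(i), $\|b\|_S^2$ has a limit $q_\eta$ in probability, and $\|\beta\|_S^2\to\Delta$. The vectors $b$ and $\rho$ are orthogonal within each window, so $|b^\top S\rho|\le\eta\|b\|\|\rho\|$. With (9), as $\eta\to0$,
$$k_\eta+q_\eta\to\Delta,\qquad k_\eta\to\int_{B_0}\lambda\Big(\psi_2-\frac{\psi_1^2}{\psi_0+\gamma\xi}\Big)dF.\tag{11}$$

Under $\mathbb P_0$, the density of $X$ depends on $X$ only through $S$. So, given $S$, the matrix $X$ is independent of $(\Sigma,\zeta)$. In particular, the conditional law of $(\Sigma,\zeta)$ given $\mathcal H$ depends on $X$ only through $S$. Given $S$, the matrix $X$ is therefore also independent of two copies of $(\Sigma,\zeta)$ drawn independently given $\mathcal H$.

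Given $S$, invariance of $X$ under right rotations shows that $a^\top x$ has the law of $\sqrt n\|a\|_S$ times one coordinate of a uniform unit vector in $\mathbb R^n$. Hence $b^\top x\Rightarrow N(0,q_\eta)$. Also
$$\mathbb E_0[e^{a^\top x}\mid S]=e^{\|a\|_S^2/2}+o(1),$$
uniformly for bounded $\|a\|_S$.

Choose $\epsilon_p\to0$ so slowly that the event
$$\mathcal A=\mathcal E\cap\big\{|\Delta_p-\Delta|+\big|\|\rho\|_S^2-k_\eta\big|\le\epsilon_p\big\}$$
has probability tending to one. Put $Z_\pm=\mathbb E_0[1_{\mathcal A}\,e^{\pm\rho^\top x-k_\eta/2}\mid\mathcal H]$. Integrating over $x$ first gives $\mathbb E_0Z_\pm\to1$. Doing the same with two copies, and using (8),
$$\mathbb E_0Z_\pm^2\le\mathbb E_0\big[1_{\mathcal E}\,e^{\rho^\top S\rho'}\big]+o(1)\le1+C\omega(\eta)^{1/2}+o(1).$$
So $\limsup\mathbb E_0|Z_\pm-1|\le C\omega(\eta)^{1/4}$.

Restricting the conditional expectation in (10) to $\mathcal A$ gives
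$$\min(L_+,L_-)\ge\exp\Big(-|b^\top x|+\frac{k_\eta-\Delta-\epsilon_p}2\Big)\min(Z_+,Z_-).$$
If $Y\sim N(0,q)$, then $\frac12\mathbb Ee^{-|Y|}=e^{q/2}\Phi(-\sqrt q)$. Therefore
$$\liminf\text{error}\ge e^{(k_\eta+q_\eta-\Delta)/2}\,\Phi(-\sqrt{q_\eta})-C\omega(\eta)^{1/4}.$$
Let $\eta\to0$, and then $B_0\uparrow B$. By (11), the right side tends to $\Phi(-\sqrt{\Theta^*})$. ∎

### 5.3 Part (b), lower bound

For $0<u<1$, let $H^u=(1-u)H+uG/G(J)$. Then $G$ has a bounded density $w$ with respect to $H^u$. Let $t(\cdot)$ be the quantile function of $H^u$. Take
$$\Sigma=\operatorname{diag}\big(t(j/p)\big),\qquad\theta_j=\pm\Big(\int_{(j-1)/p}^{j/p}w(t(s))\,ds\Big)^{1/2},$$
with independent fair signs. Then $H_p\Rightarrow H^u$, $G_p\Rightarrow G$ and $\mathbb E\,\theta\theta^\top\preceq(\|w\|_\infty/p)I$.

For small $u$ and large $p$, all rotations of these pairs lie in $\mathcal P_p(\epsilon)$. By part (a), the lower limit of the minimax risk is at least $L^*(H^u,G)$. It remains to show that $\liminf_{u\to0}L^*(H^u,G)\ge L^*(H,G)$.

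Fix $\lambda\in B$ and a small disc in $\mathbb C^+$ centered at $m(\lambda)$. As $u\to0$, the right side of (1) for $H^u$ converges, locally uniformly in $m\in\mathbb C^+$, to the one for $H$. The latter is analytic and nonconstant. By Rouché's theorem, for small $u$ and all $z$ near $\lambda$, the equation for $H^u$ has a root in the disc. For $z\in\mathbb C^+$ this root is $m^u(z)$, by uniqueness. Letting $z\to\lambda$ and shrinking the disc shows that $m^u(\lambda)\to m(\lambda)$.

Both $1-1/R^*$ and $\Delta-\Theta^*$ are Lebesgue integrals over the bulk of nonnegative functions that depend continuously on $m(\lambda)\in\mathbb C^+$. Fatou's lemma gives
$$\liminf_{u\to0} R^*(H^u,G)\ge R^*(H,G),\qquad\limsup_{u\to0}\Theta^*(H^u,G)\le\Theta^*(H,G).$$
This is the required inequality in each model. ∎

### 5.4 Part (b), upper bound

Hold out $n_2=\lceil\sqrt n\rceil$ observations. From the others compute $S$ and $v$, where in regression $v$ is the average of the $y_ix_i$. Form the Krylov space
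$$\mathcal V=\operatorname{span}\{v,Sv,\dots,S^{\lceil\log n\rceil}v\},\qquad k=\dim\mathcal V .$$
Project the held-out covariates onto $\mathcal V$. On these projected data, run least squares for regression and Fisher's rule for classification.

By a diagonal argument, it suffices to prove $\limsup\mathbb E\,\mathrm{loss}\le L^*$ along every deterministic sequence with $H_p\Rightarrow H$ and $G_p\Rightarrow G$. The space $\mathcal V$ eventually contains $g(S)v$ for each fixed polynomial $g$.

*Regression.* Put $R_{\mathcal V}=1+\min_{a\in\mathcal V}\|a-\theta\|_\Sigma^2$. It is bounded, and $\limsup R_{\mathcal V}\le R^*$ a.s. by Theorem 1. Given $\mathcal V$, the projected data follow a Gaussian linear model with noise variance $R_{\mathcal V}$. The expected risk of least squares in that model is
$$R_{\mathcal V}\Big(1+\frac{k}{n_2-k-1}\Big).$$
Since $k/n_2\to0$, the claim follows.

*Classification.* Fisher's rule is invariant under invertible linear maps, so we may whiten the projected data. The class mean then has norm $\max_{0\ne a\in\mathcal V}a^\top\theta/\|a\|_\Sigma$. This norm is bounded, and its lower limit is at least $\sqrt{\Theta^*}$ a.s. by Theorem 2. Moreover $\Theta^*>0$, since $N(1)=G(J)>0$.

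The held-out sample mean and covariance have errors $O_{\mathbb P}(\sqrt{k/n_2})=o_{\mathbb P}(1)$, in Euclidean and operator norm respectively. So the error of the rule is at most $\Phi(-\sqrt{\Theta^*})+o_{\mathbb P}(1)$. Taking expectations completes the proof. ∎

## References

- [A1] *Beyond weak convergence of signed spectral measures: Eigenvector overlaps and high-dimensional prediction risk*, arXiv:2611.14836 (2026).
- [A2] *Dimension-free spectral laws and the risk of spectral filters*, arXiv:2611.21254 (2026).
- [A3] *Optimal spectral shrinkage via Krylov approximation*, arXiv:2611.02122 (2026).
- [D] L. Dicker, Ridge regression and asymptotic minimax estimation over spheres of growing dimension, *Bernoulli* 22 (2016).
- [DW] E. Dobriban and S. Wager, High-dimensional asymptotics of prediction: ridge regression and classification, *Ann. Statist.* 46 (2018).
- [GR] A. Green and E. Romanov, The high-dimensional asymptotics of principal component regression, *Ann. Statist.* (2025).
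- [LM] M. Lelarge and L. Miolane, Asymptotic Bayes risk for Gaussian mixture in a semi-supervised setting, *IEEE CAMSAP* (2019).
- [LMS] R. Lecoiu, D. Mukherjee and P. Sur, Self-distillation is optimal among spectral shrinkage estimators, arXiv:2605.17778 (2026).
- [Lo] P. Lolas, Regularization in high-dimensional regression and classification via random matrix theory, arXiv:2003.13723 (2020).
- [LP] O. Ledoit and S. Péché, Eigenvectors of some large sample covariance matrix ensembles, *Probab. Theory Related Fields* 151 (2011).
- [RL] B. Robinson and V. Latimer, Spectrally robust covariance shrinkage for Hotelling's $T^2$ in high dimensions, arXiv:2502.02006 (2025).
- [S] J. Silverstein, Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices, *J. Multivariate Anal.* 55 (1995).
- [SC] J. Silverstein and S.-I. Choi, Analysis of the limiting spectral distribution of large dimensional random matrices, *J. Multivariate Anal.* 54 (1995).
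- [YBK] Y. Yin, Z. Bai and P. Krishnaiah, On the limit of the largest eigenvalue of the large dimensional sample covariance matrix, *Probab. Theory Related Fields* 78 (1988).
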